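\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{The volume of one-bend grid drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every graph with $n$ vertices and $m$ edges has a crossing-free drawing in the three-dimensional grid with at most one bend per edge and volume $O(n+m)$. For every graph, this is optimal up to a constant factor, even when any number of bends is allowed. In particular, the smallest volume of a one-bend drawing of the complete graph on $n$ vertices has order $n^2$. Our drawings fit in four consecutive lattice planes, and in two such planes in the case of the complete graph.
\end{abstract}
\maketitle

\section{Introduction}\label{sec.0}

A \emph{grid drawing} of a finite simple graph places its vertices at distinct points of $\mathbb{Z}^3$ and represents its edges by polygonal arcs whose bends belong to $\mathbb{Z}^3$, in such a way that an arc contains no vertex other than its ends and two arcs only meet at a common end. The \emph{volume} of the drawing is the number of lattice points in the smallest axis-parallel box that contains it. Drawings of small volume have been studied both with straight edges \cite{BaloghWhite,CohenEadesLinRuskey,DujmovicEtAl,PachThieleToth} and with bends \cite{DevillersEtAl,DujmovicWood,DyckEtAl,MorinWood,Wood}; see \cite{DujmovicWhitesides} for a survey. With straight edges, the complete graph $K_n$ requires a volume of order $n^3$ \cite{CohenEadesLinRuskey}. Bends allow for smaller drawings, but only up to a point. As observed in \cite{BoseEtAl}, the midpoints of the segments of a drawing are distinct points of $\frac{1}{2}\mathbb{Z}^3$. Hence, the volume $V$ of any grid drawing of a graph with $n$ vertices and $m$ edges satisfies
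\begin{equation}\label{eq.lower}
V\geq\max\left\{n,\frac{m}{8}\right\}\geq\frac{n+m}{9}\mbox{.}
\end{equation}

The problem we consider is whether this bound can be reached, up to a constant factor, with a single bend per edge. Denote by $\nu(G)$ the smallest volume of a grid drawing of a graph $G$ with at most one bend per edge. For the complete graph, two bends per edge are known to allow for volume $O(n^2)$ \cite{DyckEtAl}. With one bend, Morin and Wood \cite{MorinWood} obtained volume $O(n^3/\log^2n)$, and Devillers, Everett, Lazard, Pentcheva, and Wismath \cite{DevillersEtAl} proved that
$$
\nu(K_n)=O\!\left(n^{5/2}\right)\!\mbox{.}
$$

For arbitrary graphs, Dujmovi\'c and Wood \cite{DujmovicWood} obtained volume $O(n+m\log n)$ with $O(\log n)$ bends per edge. More recently, Balogh and White \cite{BaloghWhite} showed by a probabilistic argument that graphs with $n$ vertices and bounded degeneracy have straight-line grid drawings of volume $O(n\log n)$, and they asked whether the logarithm can be removed. Subdividing each edge of a graph once results in a $2$-degenerate graph, so their theorem implies
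\begin{equation}\label{eq.BW}
\nu(G)=O\bigl((n+m)\log(n+m)\bigr)\mbox{.}
\end{equation}

To our knowledge, this is the best previous bound for a single bend, both in general and for $K_n$. Here, we close the gap between (\ref{eq.lower}) and (\ref{eq.BW}).

\begin{thm}\label{thm.main}
There is a constant $\gamma$ such that every graph with $n\geq1$ vertices and $m$ edges has a grid drawing with at most one bend per edge in the box $[1,N]^2\times[0,3]$, for some integer $N\leq\gamma\sqrt{n+m}$.
\end{thm}

No assumption is made on the degrees. Theorem \ref{thm.main} answers the question of Balogh and White for the graphs obtained by subdividing once every edge of an arbitrary graph. We do not address that question for the other graphs of bounded degeneracy. Together with (\ref{eq.lower}), the theorem determines $\nu(G)$ up to an absolute constant factor.

\begin{cor}\label{cor.main}
For every graph $G$ with $n$ vertices and $m$ edges, $\nu(G)=\Theta(n+m)$. In particular, $\nu(K_n)=\Theta(n^2)$.
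\end{cor}

The logarithm in (\ref{eq.BW}) has an arithmetic origin, which also appears in the crossing numbers of grid drawings \cite{DujmovicMorinSheffer}. In our setting, it comes from a harmonic sum over the primitive vectors of $\mathbb{Z}^2$. Because of this sum, when the volume is linear, a possible position for a bend is expected to be ruled out logarithmically many times by the other edges, and a union bound is of no use. However, a polynomially small fraction of the positions should survive, and this is what we prove. Gains of this type go back to Ajtai, Koml\'os, and Szemer\'edi \cite{AjtaiKomlosSzemeredi}. We rely on the reweighting technique of Johansson \cite{Johansson} (see also \cite{MolloyReed}), applied to one edge at a time as in the martingale approach to online edge coloring \cite{BlikstadEtAl}. The theorems on independent transversals from \cite{AndersonBernshteynDhawan,CambieKang} that gain a logarithm do not apply here, since the segments through a common point form large cliques in the graph of conflicts.

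A criterion for independent transversals that allows for such cliques is established in Section \ref{sec.1}, and the conflicts between lattice segments are counted in Section \ref{sec.2}. These two ingredients are combined in Section \ref{sec.3} to draw graphs of moderate degree between two planes. Vertices of large degree are dealt with in Section \ref{sec.4}, where Theorem \ref{thm.main} is proven. All logarithms are natural.

\section{A criterion for independent transversals}\label{sec.1}

We will use the following standard inequality, of the same type as Freedman's \cite{Freedman}. We include its short proof.

\begin{lem}\label{lem.conc}
Let $X_1,X_2,\ldots$ be random variables with values in $[0,\beta]$, adapted to a filtration $(\mathcal{F}_k)$, and let $Y_k=\mathbb{E}[X_k\,|\,\mathcal{F}_{k-1}]$. If $0<\theta\leq1$ and $t>0$ then, with probability at least $1-2e^{-t}$, the inequality
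$$
\Bigl|\sum_{k\leq i}(X_k-Y_k)\Bigr|\leq\theta\sum_{k\leq i}Y_k+\frac{\beta t}{\theta}
$$
holds for all $i$ simultaneously.
\end{lem}
\begin{proof}
We can assume that $\beta=1$. Let $\vartheta$ be equal to $\theta$ or to $-\theta$. For $x$ in $[0,1]$, we have $e^{\vartheta x}\leq1+(\vartheta+\theta^2)x$. Therefore,
$$
\exp\Bigl(\vartheta\sum_{k\leq i}(X_k-Y_k)-\theta^2\sum_{k\leq i}Y_k\Bigr)
$$
is a non-negative supermartingale that starts at $1$. The probability that it ever exceeds $e^t$ is at most $e^{-t}$, and the lemma follows.
\end{proof}

Consider a graph whose vertex set $\Omega$ is partitioned into non-empty independent sets $L_1,\ldots,L_M$. We refer to the elements of $\Omega$ as \emph{candidates} and denote by $\Gamma(x)$ the set of the neighbors of a candidate $x$. An \emph{independent transversal} is an independent set that contains one candidate from each $L_i$. For any two subsets $S$ and $B$ of $\Omega$, let
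$$
\mu(S)=\sum_{i=1}^M\frac{|S\cap L_i|}{|L_i|}\quad\mbox{and}\quad\rho(S,B)=\max_{z\in\Omega\setminus B}\mu\bigl(S\cap\Gamma(z)\bigr)\mbox{,}
$$
with the convention that $\rho(S,\Omega)=0$. Informally, $\rho(S,B)$ is small when only the candidates from $B$ can rule out a sizeable part of $S$.

\begin{thm}\label{thm.trans}
Let $K$ be larger than a suitable absolute constant and let $r$ be a positive integer such that $r|\Omega|\leq e^K$. Assume that
\begin{enumerate}
\item[(i)] $\rho(L_i,\emptyset)\leq K^{-5}$ for all $i$, and
\item[(ii)] for each candidate $x$, there are at most $r$ pairs $(S_j,B_j)$ of subsets of $\Omega$ such that the sets $S_j$ cover $\Gamma(x)$, each $B_j$ satisfies $\mu(B_j)\leq1/40$ and $\rho(B_j,B_j)\leq K^{-5}$, and
$$
\sum_j\mu(S_j)\leq\frac{\log K}{10}\mbox{,}\qquad\sum_j\rho(S_j,B_j)\leq K^{-5}\mbox{.}
$$
\end{enumerate}
Then there exists an independent transversal.
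\end{thm}
\begin{proof}
Call \emph{tracked} the pairs $(L_i,\emptyset)$ as well as the pairs $(S_j,B_j)$ and $(B_j,B_j)$ that arise from (ii). There are at most $3e^K$ tracked pairs. We say that a measure $w$ on $\Omega$ is \emph{regular} when
\begin{enumerate}
\item[(a)] $w(x)\leq K\mu(x)$ for every candidate $x$,
\item[(b)] $w(L_j)\geq1/2$ for all $j$, and
\item[(c)] $w(S)\leq2\mu(S)+K^4\rho(S,B)$ for every tracked pair $(S,B)$.
\end{enumerate}

We run a random process that starts from the regular measure $w_0=\mu$ and stops after $M$ steps, or as soon as the current measure is not regular. At step $i$, let $\pi_i$ be the probability measure on $L_i$ proportional to $w_{i-1}$, extended by zero to $\Omega$, and pick a candidate $y_i$ according to $\pi_i$. By (a), (b), and (i), we have $\pi_i(\Gamma(x))\leq2K^{-4}\leq1/2$ for all $x$. For $x$ in $L_{i+1}\cup\cdots\cup L_M$, set
$$
w_i(x)=\left\{
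\begin{array}{ll}
0&\mbox{if }x\in\Gamma(y_i)\mbox{,}\\[4pt]
\displaystyle\frac{w_{i-1}(x)}{1-\pi_i(\Gamma(x))}&\mbox{otherwise,}
\end{array}\right.
$$
and for the other candidates, set $w_i(x)=w_{i-1}(x)$. Since $w_{i-1}(y_i)$ is positive, $y_i$ is not adjacent to any of $y_1,\ldots,y_{i-1}$. Hence, it suffices to show that, with positive probability, all $M$ steps are performed.

Assume that step $i$ is performed. The weights of the candidates in $L_k$ do not change after step $k-1$. Therefore, by (b), every subset $S$ of $\Omega$ satisfies
$$
\sum_{k\leq i}\pi_k(S)\leq2w_{i-1}(S)\mbox{.}
$$
Combining this with (c) and (ii) shows that, for every candidate $x$ and every tracked pair $(S,B)$,
\begin{equation}\label{eq.trans.1}
\sum_{k\leq i}\pi_k(\Gamma(x))\leq\frac{2\log K}{5}+\frac{2}{K}\leq\frac{\log K}{2}
\quad\mbox{and}\quad
\sum_{k\leq i}\pi_k(B)\leq\frac{1}{10}+\frac{2}{K}\leq\frac{1}{8}\mbox{.}
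\end{equation}
As $1/(1-a)\leq e^{2a}$ when $0\leq a\leq1/2$, it follows that $w_i$ satisfies (a).

Now fix a tracked pair $(S,B)$ and write $\rho$ for $\rho(S,B)$. If step $k$ is performed and $y$ belongs to $L_k$, let
$$
D_k(y)=\sum_x\frac{w_{k-1}(x)}{1-\pi_k(\Gamma(x))}\mbox{,}
$$
where $x$ ranges over the candidates of $S\cap\Gamma(y)$ that lie in $L_{k+1}\cup\cdots\cup L_M$. By the definition of $w_k$,
\begin{equation}\label{eq.trans.2}
w_k(S)-w_{k-1}(S)=\sum_{y\in L_k}\pi_k(y)D_k(y)-D_k(y_k)\mbox{.}
\end{equation}

Let $X_k$ be equal to $D_k(y_k)$ if step $k$ is performed and $y_k\notin B$, and to $0$ otherwise. Denote by $Y_k$ its conditional expectation given the previous steps. According to (a) and to (\ref{eq.trans.1}), we have $X_k\leq2K\rho$ and
$$
\sum_kY_k\leq2K\sum_{x\in S}\mu(x)\sum_k\pi_k(\Gamma(x))\leq\mu(S)K\log K\mbox{.}
$$
Lemma \ref{lem.conc}, with $\theta=1/(4K\log K)$ and $t=2K$, then shows that, with probability at least $1-2e^{-2K}$, for all $i$,
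\begin{equation}\label{eq.trans.3}
\Bigl|\sum_{k\leq i}(X_k-Y_k)\Bigr|\leq\frac{\mu(S)}{4}+16\rho K^3\log K\leq\frac{\mu(S)+K^4\rho}{4}\mbox{.}
\end{equation}

With probability at least $1-6e^{-K}$, this holds for all the tracked pairs. Assume that it does and that step $i$ is performed. When $B$ is empty, the right-hand side of (\ref{eq.trans.2}) is $Y_k-X_k$. Hence, $w_i(L_j)\geq1-(1+1/K)/4$, and $w_i$ satisfies (b). For an arbitrary tracked pair, $D_k(y)\leq2w_{k-1}(S)$, and the right-hand side of (\ref{eq.trans.2}) is at most
$$
Y_k-X_k+2\pi_k(B)\bigl(2\mu(S)+K^4\rho\bigr)\mbox{.}
$$
Summing over $k$ and using (\ref{eq.trans.1}) and (\ref{eq.trans.3}) yields
$$
w_i(S)\leq\mu(S)+\frac{\mu(S)+K^4\rho}{4}+\frac{2\mu(S)+K^4\rho}{4}\leq2\mu(S)+K^4\rho\mbox{.}
$$
Therefore, $w_i$ is regular and, by induction, all $M$ steps are performed.
\end{proof}

\section{Conflicts between lattice segments}\label{sec.2}

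In this section and in the next, $N$ is an integer larger than a suitable absolute constant, $Q$ is the grid $\{1,\ldots,N\}^2$, and
$$
T=N^{1/10}\mbox{.}
$$

A vector of $\mathbb{Z}^2$ is \emph{primitive} when its coordinates are coprime. A \emph{direction} is a primitive vector $v$, considered up to sign. Its \emph{height}, which is also the height of any line parallel to $v$, is $\|v\|_\infty$. Two elementary facts will be used throughout. First, there are at most $4H$ directions of height $H$. Second, a line contains at most $N$ points of $Q$, and at most $2N/H$ such points if its height is $H\leq N$.

We call \emph{segment} a pair $s=(p,c)$ in $Q\times Q$, and we think of it as the line segment between the points $(p,0)$ and $(c,1)$ of $\mathbb{Z}^3$. We say that a segment $(p',c')$ \emph{conflicts} with $s$ when
\begin{equation}\label{eq.conflict}
c'-c=\lambda(p'-p)
\end{equation}
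for some real number $\lambda$. This relation is symmetric and reflexive. If two segments share a point whose last coordinate $\tau$ is positive, then (\ref{eq.conflict}) holds with $\lambda=1-1/\tau$. Thus, two segments that do not conflict can only meet at a common lower end. The set of the segments that conflict with $s$ is denoted by $C(s)$. For a set $A$ of segments, $\|A\|$ stands for the largest number of elements of $A$ with the same lower end.

For a rational number $\lambda$, let $R_\lambda(s)$ be the set of the segments $(p',c')$ that satisfy (\ref{eq.conflict}). In particular, $R_0(s)$ is made of the segments with the same upper end as $s$. For a direction $v$, let $P_v(s)$ be the set of the segments $(p',c')$ such that both $p'-p$ and $c'-c$ belong to $\mathbb{R}v$.

\begin{lem}\label{lem.count.1}
For any segment $s$, $|C(s)|\leq20N^2\log N$ and $\|C(s)\|\leq N$.
\end{lem}
\begin{proof}
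The set $C(s)$ is covered by the sets $P_v(s)$, where $v$ has height at most $N$. Hence,
$$
|C(s)|\leq\sum_{H=1}^N4H\left(\frac{2N}{H}\right)^{\!2}\leq16N^2(1+\log N)\mbox{.}
$$
Moreover, once $p'$ is fixed, (\ref{eq.conflict}) confines $c'$ to a line.
\end{proof}

The \emph{blocks} of $s$ are the sets $R_{a/b}(s)$, where $a$ and $b$ are integers such that $|a|\leq T$ and $1\leq b\leq T$, and the sets $P_v(s)$, where $v$ has height at most $T$. A segment has at most $5T^2$ blocks. We denote by $F(s)$ the set of the segments in $C(s)$ that do not belong to any block of $s$.

\begin{lem}\label{sec.2.block}
If $A$ is a block of $s$ and $s'$ is a segment that does not belong to $A$, then $|A\cap C(s')|\leq N$ and $\|A\cap C(s')\|\leq1$.
\end{lem}
\begin{proof}
Write $s=(p,c)$ and $s'=(q,d)$, and consider a segment $(p',c')$ in $A\cap C(s')$. First assume that $A=R_\lambda(s)$. In that case, $p'$ determines $c'$, and
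$$
c'-d=\lambda(p'-q)+g\mbox{,}
$$
where $g=c-d+\lambda(q-p)$ is non-zero because $s'\notin A$. As $c'-d$ is a multiple of $p'-q$, so is $g$. Hence, $p'$ lies on the line $q+\mathbb{R}g$.

Now assume that $A=P_v(s)$. Then $p'$ lies on the line $p+\mathbb{R}v$, and $c'$ belongs to both $c+\mathbb{R}v$ and $d+\mathbb{R}(p'-q)$. If the last two sets shared two points, then $d-c$ and $p'-q$ would belong to $\mathbb{R}v$, and $s'$ would belong to $A$. Therefore, $p'$ determines $c'$.
\end{proof}

\begin{lem}\label{lem.count.3}
For any segment $s$, $\|F(s)\|\leq2N/T$. Moreover, if $s'$ is a segment that does not belong to $R_0(s)$, then $|F(s)\cap C(s')|\leq12N^2/T$.
\end{lem}
\begin{proof}
Write $s=(p,c)$ and consider a segment $(p',c')$ in $F(s)$. Since $c'\neq c$, we have $p'\neq p$. Hence, $p'-p=bv$ and $c'-c=av$, where $v$ is primitive, $a$ is an integer, and $b$ is a positive integer. As this segment is in no block of $s$, both $\|v\|_\infty$ and $\max\{|a|,b\}$ are greater than $T$. It follows that
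$$
T<\|v\|_\infty<\frac{N}{T}\mbox{.}
$$
By the first inequality, for a given $p'$, there are at most $2N/T$ choices for $c'$ on the line $c+\mathbb{R}v$. By the second, the number of possible points $p'$ is at most
$$
\sum_{H\leq N/T}4H\,\frac{2N}{H}\leq\frac{8N^2}{T}\mbox{.}
$$

Now let $s'=(q,d)$ with $d\neq c$. If $(p',c')$ conflicts with $s'$, then $c'$ also lies in $d+\mathbb{R}(p'-q)$. In that case $p'$ determines $c'$, unless this set is the line $c+\mathbb{R}v$. The exception requires $v$ to be parallel to $d-c$, so it occurs for at most $2N/T$ points $p'$. Altogether, $|F(s)\cap C(s')|\leq8N^2/T+4N^2/T^2$.
\end{proof}

Finally, call a set $A$ of segments \emph{thin} when, for each $p$, the points $c$ such that $(p,c)\in A$ are collinear and, for each $c$, the points $p$ such that $(p,c)\in A$ are collinear. It is immediate from the definitions that $C(s)\setminus R_0(s)$, its subset $F(s)$, and the blocks of $s$ other than $R_0(s)$ are thin.

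\section{Drawings between two consecutive planes}\label{sec.3}

In this section, we place vertices in $Q\times\{0\}$ and bends in $Q\times\{1\}$. Some edges will later be continued towards a vertex of large degree located in another plane. In order to account for them, we allow for edges with only one end, whose bend is confined to a prescribed set.

Consider a finite set $U$ of vertices and a finite set $E$ of \emph{links}. Each link has one or two ends in $U$, and the links with two ends form a simple graph on $U$. In this section, neighbors and degrees of vertices refer to that graph. Each link $e$ comes with a non-empty subset $L(e)$ of $Q$, its \emph{list}. For $u$ in $U$ and $c$ in $Q$, let
$$
\omega(u,c)=\sum_e\frac{1}{|L(e)|}\mbox{,}
$$
where $e$ ranges over the links with end $u$ whose list contains $c$. We set $\varepsilon=10^{-6}$ and make the following assumptions.
\begin{enumerate}
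\item[(A1)] Both $|U|$ and $|E|$ are at most $\varepsilon N^2$.
\item[(A2)] If a link $e$ has two ends, then $L(e)=Q$. For every link $e$, $|L(e)|\geq N$ and any line of height $H$ contains at most $5H|L(e)|/N$ points of $L(e)$.
\item[(A3)] For all $u$ and $c$, $\omega(u,c)\leq\varepsilon/N$, and for all $c$, $\sum_u\omega(u,c)\leq\varepsilon$.
\end{enumerate}

A \emph{placement} is an injection $u\mapsto p_u$ from $U$ into $Q$. Given a placement and a set $A$ of segments, denote by $\omega(A)$ the sum of $\omega(u,c)$ over the pairs $(u,c)$ such that $(p_u,c)\in A$. If $A'$ is a second set of segments, denote by $N^2\omega(A,A')$ the number of triples $(u,u',c)$ such that $u$ and $u'$ are neighbors, $(p_u,c)\in A$, and $(p_{u'},c)\in A'$. We first construct a placement for which these quantities are small.

\begin{lem}\label{lem.place}
Under assumptions (A1) to (A3), there is a placement such that, for any two segments $s$ and $s'$,
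\begin{enumerate}
\item[(P1)] $\omega(C(s))\leq90\varepsilon\log N$,
\item[(P2)] $\omega(A)\leq102\varepsilon$ if $A$ is a block of $s$,
\item[(P3)] $\omega(A\cap C(s'))\leq N^{-1}\log N$ if $A$ is a block of $s$ and $s'\notin A$,
\item[(P4)] $\omega(F(s)\cap C(s'))\leq T^{-1}\log N$ if $s'\notin R_0(s)$, and
\item[(P5)] $\omega\bigl(A,C(s')\setminus R_0(s')\bigr)\leq N^{-1/2}\log^2N$ if $A$ is $F(s)$ or a block of $s$ other than $R_0(s)$.
\end{enumerate}
\end{lem}
\begin{proof}
For a vertex $u$ and a direction $v$ of height $H\leq T$, let $f_v(u)$ be the largest value of $\sum_{c\in\ell\cap Q}\omega(u,c)$ over the lines $\ell$ parallel to $v$. By our three assumptions,
\begin{equation}\label{eq.place.1}
f_v(u)\leq\frac{2\varepsilon}{H}\quad\mbox{and}\quad\sum_{u\in U}f_v(u)\leq2|E|\frac{5H}{N}\leq10\varepsilon NH\mbox{.}
\end{equation}

We place the vertices one at a time, by non-increasing degree. At any stage, a line parallel to a direction $v$ of height at most $T$ is \emph{full} when the sum of $f_v(u)$ over the vertices already placed on it exceeds $100\varepsilon$. A point of $Q$ is \emph{free} when it is unoccupied and lies on no full line. If at least $N^2/2$ points are free, the next vertex is placed at a uniformly random free point. Otherwise, the process aborts. Thus, conditionally on the past, a vertex is placed at a given point with probability at most $2/N^2$.

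Below, we apply Lemma \ref{lem.conc} with $\theta=1$ to several sequences of variables $X_u$ indexed by the vertices in the order of placement. When the process aborts before $u$ is placed, $X_u$ is set to $0$ and $u$ is disregarded in $\omega(A)$.

Fix a line $\ell$ parallel to a direction $v$ of height $H\leq T$. Let $X_u$ be $f_v(u)$ if $p_u\in\ell$, and $0$ otherwise. Its conditional expectation is at most $4f_v(u)/(NH)$. By (\ref{eq.place.1}), these expectations sum to at most $40\varepsilon$. Taking $\beta=2\varepsilon/H$ and $t=10H$ shows that $\ell$ becomes full with probability at most $2e^{-10H}$. Hence, the expected number of points of $Q$ that ever lie on a full line is at most
$$
N^2\sum_{H\geq1}8He^{-10H}\leq\frac{N^2}{1000}\mbox{.}
$$
If the process aborts, there are at least $N^2/4$ such points. Therefore, it aborts with probability at most $1/250$. Moreover, no vertex is added to a full line, so the sum of $f_v(u)$ over the vertices on $\ell$ never exceeds $102\varepsilon$. This proves (P2) for the blocks $P_v(s)$.

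Next, fix a set $A$ of segments and let $X_u$ be the sum of $\omega(u,c)$ over the points $c$ such that $(p_u,c)\in A$. By (A3), $X_u$ is at most $\varepsilon\|A\|/N$, and the conditional expectations of these variables sum to at most $2\varepsilon|A|/N^2$. Hence, with probability at least $1-2N^{-10}$,
\begin{equation}\label{eq.place.2}
\omega(A)\leq\frac{4\varepsilon|A|}{N^2}+\frac{10\varepsilon\|A\|\log N}{N}\mbox{.}
\end{equation}
By Lemmas \ref{lem.count.1}, \ref{sec.2.block}, and \ref{lem.count.3}, this inequality implies (P1), (P3), and (P4) when it is applied to the sets that appear in these statements. It also implies (P2) for the blocks $R_\lambda(s)$, since $|R_\lambda(s)|\leq N^2$ and $\|R_\lambda(s)\|\leq1$. We further apply it to the sets $(\ell\cap Q)\times\{c\}$, where $\ell$ is a line through two points of $Q$. As $\omega(u,c)\geq\deg(u)/N^2$, we obtain for all these lines that
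\begin{equation}\label{eq.place.3}
\sum_{u\,:\,p_u\in\ell}\deg(u)\leq N\log N\mbox{.}
\end{equation}

Finally, fix two thin sets $A$ and $A'$. Let $N^2X_u$ be the number of pairs $(u',c)$ such that $u'$ is a neighbor of $u$ placed before $u$, $(p_{u'},c)\in A$, and $(p_u,c)\in A'$. Given $c$, the last condition confines $p_u$ to a line, so it holds with conditional probability at most $2/N$. Hence, the conditional expectations of the variables $X_u$ sum to at most $2\omega(A)/N$. Set $\beta=(N^{-1}\log N)^{1/2}$. With probability at least $1-2N^{-10}$,
\begin{equation}\label{eq.place.4}
\sum_{u\in U}\min\{X_u,\beta\}\leq\frac{4\omega(A)}{N}+10\beta\log N\mbox{.}
\end{equation}

We claim that $X_u\leq\beta$ when (\ref{eq.place.3}) holds. Indeed, $u$ has at most $\deg(u)$ neighbors, and those placed before it have degree at least $\deg(u)$. By (\ref{eq.place.3}), at most $(N\log N)^{1/2}$ of the latter lie on a given line. Since $A'$ is thin, there are at most $N$ points $c$ such that $(p_u,c)\in A'$. Since $A$ is thin, each of them confines $p_{u'}$ to a line. The claim follows.

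Now $\omega(A,A')$ is the sum of the variables $X_u$ and of the variables obtained by exchanging $A$ and $A'$. For the sets that appear in (P5), both $\omega(A)$ and $\omega(A')$ are at most $\log N$ by (P1) and (P2). Therefore, (P5) follows from two instances of (\ref{eq.place.4}). In total, (\ref{eq.place.2}) and (\ref{eq.place.4}) have been used $O(N^8T^2)$ times. With positive probability, all these inequalities hold and the process does not abort.
\end{proof}

We can now choose the bends.

\begin{thm}\label{thm.slab}
Under assumptions (A1) to (A3), there exist a placement and, for each link $e$, a point $c_e$ in $L(e)$ with the following property. If $e$ and $e'$ are distinct links, $u$ is an end of $e$, and $u'$ is an end of $e'$, then the segments $(p_u,c_e)$ and $(p_{u'},c_{e'})$ do not conflict.
\end{thm}
\begin{proof}
Fix a placement as in Lemma \ref{lem.place}. Let $\Omega$ be the set of the pairs $(e,c)$ with $e\in E$ and $c\in L(e)$, partitioned according to $e$. The segments of a candidate $(e,c)$ are the segments $(p_u,c)$, where $u$ is an end of $e$. Two candidates for distinct links are adjacent when a segment of one conflicts with a segment of the other. We are looking for an independent transversal, and we check the hypotheses of Theorem \ref{thm.trans} with
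$$
K=N^{1/60}\quad\mbox{and}\quad r=\lceil12T^2\rceil\mbox{.}
$$
Note that $K^{-5}=N^{-1/12}$ and that $r|\Omega|\leq rN^4\leq e^K$.

Consider a link $e$ and a candidate $z$. The points $c$ such that $(e,c)$ is adjacent to $z$ are covered by at most four lines of height at most $N$. By (A2), the proportion of $L(e)$ contained in a line of height $H\leq N$ is at most
$$
\min\left\{\frac{5H}{N},\frac{2N}{H|L(e)|}\right\}\leq\sqrt{\frac{10}{|L(e)|}}\leq\sqrt{\frac{10}{N}}\mbox{.}
$$
This proves (i).

For a set $A$ of segments, denote by $[A]$ the set of the candidates with a segment in $A$, and observe that $\mu([A])\leq\omega(A)$. Consider a candidate $x$. For each of its segments $s$, take the pair $([F(s)],[R_0(s)])$ and, for each block $A$ of $s$, the pair $([A\cap C(s)],[A])$. We obtain at most $r$ pairs $(S_j,B_j)$, and the sets $S_j$ cover $\Gamma(x)$. By (P2), $\mu(B_j)\leq1/40$.

A segment in $C(s)$ other than $s$ does not have the same lower end as $s$. It therefore belongs to at most one block of the form $R_\lambda(s)$ and to at most one block of the form $P_v(s)$. Moreover, $\omega(\{s\})\leq\varepsilon/N$. Since $x$ has at most two segments, (P1) yields
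$$
\sum_j\mu(S_j)\leq2\left(180\varepsilon\log N+\frac{5T^2\varepsilon}{N}\right)\leq\frac{\log N}{600}=\frac{\log K}{10}\mbox{.}
$$

It remains to bound $\rho$. Let $A$ be $F(s)$ or a block of $s$, and let $s'$ be a segment. Consider a candidate $y$ in $[A]$ that has a segment in $C(s')$ but does not belong to $[A\cap C(s')]$. Then $y$ has one segment in $A\setminus C(s')$ and another in $C(s')\setminus A$. These two segments have the same upper end. Therefore, $A$ is not $R_0(s)$ and the second segment does not belong to $R_0(s')$. By (P5), the set of all such candidates $y$ has $\mu$-measure at most $N^{-1/2}\log^2N$.

If a candidate $z$ is outside of $[A]$, none of its segments $s'$ belongs to $A$. Likewise, if $z$ is outside of $[R_0(s)]$, none of its segments belongs to $R_0(s)$. As $z$ has at most two segments, it follows from (P3), (P4), and the above that
$$
\rho([A],[A])\leq\frac{4\log^2N}{N^{1/2}}\quad\mbox{and}\quad\rho([F(s)],[R_0(s)])\leq\frac{4\log N}{T}
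$$
for every block $A$ of $s$. In particular, $\rho(B_j,B_j)\leq K^{-5}$. Since $\rho$ is non-decreasing in its first argument, we also get
$$
\sum_j\rho(S_j,B_j)\leq\frac{40T^2\log^2N}{N^{1/2}}+\frac{8\log N}{T}=O\!\left(N^{-1/10}\log N\right)\!\mbox{,}
$$
which is at most $N^{-1/12}$. This proves (ii).
\end{proof}

Theorem \ref{thm.slab} already settles the case of the complete graph.

\begin{cor}\label{cor.complete}
The graph $K_n$ has a grid drawing with one bend per edge in the box $[1,N]^2\times[0,1]$, where $N=O(n)$.
\end{cor}
\begin{proof}
Take the edges of $K_n$ as links, all with list $Q$. When $N\geq n/\varepsilon$, assumptions (A1) to (A3) hold. Apply Theorem \ref{thm.slab}, place each vertex $u$ at $(p_u,0)$, and bend each edge $e$ at $(c_e,1)$.
\end{proof}

\section{The volume of one-bend drawings of arbitrary graphs}\label{sec.4}

Assumption (A3) rules out the vertices of degree larger than $\varepsilon N$. We will move them to the other side of the plane of the bends, and keep their edges apart by assigning to each of them a strip of irrational slope. Consider the linear form
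$$
\phi(x,y)=x-(\sqrt{2}-1)y\mbox{,}
$$
which is injective on $\mathbb{Z}^2$. The following lemma shows that the strips defined by $\phi$ can serve as lists.

\begin{lem}\label{lem.strip}
Let $I$ be a half-open interval of positive integer length $k$ contained in $(0,N/2]$. The set $L$ of the points $(x,y)$ in $\mathbb{Z}^2$ such that $1\leq y\leq N$ and $\phi(x,y)\in I$ is a subset of $Q$ of size $kN$. Moreover, any line of height $H$ contains at most $5H|L|/N$ points of $L$.
\end{lem}
\begin{proof}
For each $y$, exactly $k$ integers $x$ satisfy $\phi(x,y)\in I$. They all lie strictly between $0$ and $N$ because $0<\sqrt{2}-1<1/2$. Now let $(a,b)$ be a primitive vector of height $H$. As $(a+b)^2-2b^2$ is a non-zero integer,
$$
|\phi(a,b)|=|a+b-\sqrt{2}\,b|\geq\frac{1}{|a+b+\sqrt{2}\,b|}\geq\frac{1}{4H}\mbox{.}
$$
Hence, a line parallel to $(a,b)$ contains at most $1+4Hk\leq5Hk$ points of $L$.
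\end{proof}

Our main result follows from two applications of Theorem \ref{thm.slab}.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Consider a graph with $n\geq1$ vertices and $m$ edges. Set $\delta=\varepsilon/2$ and let $N$ be the smallest integer that is large enough for Theorem \ref{thm.slab} and satisfies
$$
n+m\leq\delta^3N^2\mbox{.}
$$
Note that $N=O(\sqrt{n+m})$. Call a vertex \emph{heavy} when its degree exceeds $\delta N$, and \emph{light} otherwise. There are at most $2\delta^2N$ heavy vertices.

We first draw the subgraph induced by the heavy vertices. Take its edges as links, all with list $Q$. Then $\omega(u,c)\leq2\delta^2/N$ and $\sum_u\omega(u,c)\leq2\delta^3$, so (A1) to (A3) hold. Theorem \ref{thm.slab} provides points $p_h$ and $c_e$. We place each heavy vertex $h$ at $(p_h,2)$ and bend each edge $e$ between two heavy vertices at $(c_e,3)$.

For each heavy vertex $h$, let
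$$
k_h=\left\lceil\frac{\deg(h)}{\delta^2N}\right\rceil\!\mbox{.}
$$
These integers are greater than $1/\delta$, and their sum is at most $4m/(\delta^2N)\leq N/2$. Hence, $(0,N/2]$ contains pairwise disjoint half-open intervals $I_h$ of lengths $k_h$, arranged in the same order as the distinct numbers $\phi(p_h)$. Denote by $L_h$ the subset of $Q$ that Lemma \ref{lem.strip} associates with $I_h$. These subsets are pairwise disjoint.

Now take for $U$ the set of the light vertices. The links are the edges with at least one light endpoint, and the ends of a link are its light endpoints. The list of a link is $L_h$ if it has a heavy endpoint $h$, and $Q$ otherwise. Assumption (A1) holds by the choice of $N$, and (A2) by Lemma \ref{lem.strip}. A point $c$ of $Q$ belongs to at most one set $L_h$, and a light vertex is joined to $h$ by at most one edge. Therefore,
$$
\omega(u,c)\leq\frac{\delta N}{N^2}+\frac{1}{k_hN}\leq\frac{\varepsilon}{N}
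\quad\mbox{and}\quad
\sum_{u\in U}\omega(u,c)\leq\frac{2m}{N^2}+\frac{\deg(h)}{k_hN}\leq2\delta^3+\delta^2\leq\varepsilon\mbox{,}
$$
where the terms that involve $h$ are omitted when $c$ is in none of these sets. Thus (A3) holds as well, and Theorem \ref{thm.slab} provides points $p_u$ and $c_e$. We place each light vertex $u$ at $(p_u,0)$ and bend each link $e$ at $(c_e,1)$.

Every edge is now drawn with at most one bend in $[1,N]^2\times[0,3]$. Let us check that we obtain a grid drawing, according to the last coordinate $\tau$ of a point on an arc. If $\tau$ is $0$ or $2$, this point is an end of the arc. In particular, no arc passes through another vertex. If $\tau$ belongs to $(0,1]$ or to $(2,3]$, then by Theorem \ref{thm.slab}, the point lies on no other arc.

Finally, assume that $1<\tau<2$. Consider two distinct links $e$ and $e'$ with heavy endpoints $h$ and $h'$. The points of their arcs with last coordinate $\tau$ project to
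$$
(2-\tau)c_e+(\tau-1)p_h\quad\mbox{and}\quad(2-\tau)c_{e'}+(\tau-1)p_{h'}\mbox{.}
$$
If $h=h'$, these points differ because $c_e\neq c_{e'}$. Otherwise, we can assume that $\phi(p_h)<\phi(p_{h'})$. By the order of the intervals, $\phi(c_e)<\phi(c_{e'})$, and $\phi$ takes a smaller value at the first point than at the second. Hence, two arcs only meet at a common end.
\end{proof}

\end{document}
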